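\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{centernot}
\usepackage{hyperref}
\usepackage[a4paper, total={14.5cm, 24cm}]{geometry}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\w}{\omega}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\widetilde}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\fsl}[1]{{\centernot{#1}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}

\title{A short proof that the electron is undressed\\ in the first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

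\maketitle

\begin{abstract}
Herdegen has shown that in the almost radial gauge the Dirac field of quantum electrodynamics, taken up to the first order, tends in the far past to the free incoming field. We give a simpler proof. If photon polarizations are chosen orthogonal to the momentum of the charged particle, any function $g(p^2)$ multiplying the test function passes through the gauge term without being differentiated. It follows that the first order field, applied to a fixed vector, is bounded by the $L^2$ norm of $g$. The asymptotic theorem is a direct consequence. It comes with a rate of convergence, and without the two additional conditions originally imposed on the infrared covariance.
\end{abstract}

\section{Introduction}

A charged particle cannot be separated from its long-range field. In local quantum electrodynamics this prevents it from having a sharp mass \cite{buch86}, and the customary description of its asymptotic motion attaches to it a cloud of soft photons \cite{kf70}. Herdegen has developed a different description. It uses an algebra of free electromagnetic fields which admits Coulomb-like tails \cite{her98}, and an `almost radial' potential, for which $x\cdot A(x)$ decays rapidly in timelike directions \cite{her22}.\footnote{For the classical Dirac field in gauges of this kind see \cite{her21}. The whole programme is reviewed in \cite{her24}.}

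The title result of \cite{her23}, Theorem 3 there, says that in this setting no cloud is needed up to the first order. When the field $\psi^\inc+\psi^{(1)}$ is averaged over hyperboloids at a distance of order $\La$ in the past, the free term reproduces itself for $\La\to\infty$, and the correction tends strongly to zero on a dense domain.

The only proof known to us is the original one. The averaging multiplies the test function by a function $G_\La(p)$ whose gradient grows with $\La$, and the gauge term of $\psi^{(1)}$ contains this gradient. In \cite{her23} it is rewritten as a derivative along a null line and integrated by parts. Further integrations by parts deal with the frequency derivative of the resulting kernel, and with the angular derivatives of high order required by the infrared part of the representation. Each of the resulting terms is then treated by dominated convergence, with arguments developed for a separate existence theorem.

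Here we arrange the calculation so that no derivative of $G_\La$ ever appears. The whole theorem then reduces to one inequality,
\begin{equation}\label{int_main}
 \big\|\psi^{(1)}\big(g(p^2)f(p)\big)\Phi\big\|\leq C_{f,\Phi}\,\|g\|_{L^2(\mR)}\,.
\end{equation}
We take from \cite{her23} the definitions of the fields and of the averaging, but none of its theorems or estimates.

Section \ref{main} presents the idea. Section \ref{free} collects the definitions of the incoming fields. Inequality \eqref{int_main} is proved in Section \ref{first}, and the asymptotic theorem in Section \ref{asd}. Section \ref{diss} contains closing remarks. The Appendix repeats the evaluation of the kernel of $\psi^{(1)}$.

\section{Main ideas}\label{main}

The first order field couples a charged particle of momentum $r$, $r^2=m^2$, to a photon of momentum $\w l$, $l^2=0$. The test function and its gradient are evaluated on the line $r+\mR l$. We use two features of this line.
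\begin{itemize}
\item[(i)] A polarization vector $n$, $n\cdot l=0$, is defined up to a multiple of $l$, so we may demand $n\cdot r=0$. Then $n$ is orthogonal to every $p$ on the line, and $n\cdot\p$ annihilates every function of $p^2$ there.\footnote{This choice of polarization is familiar from the textbook derivation of the Klein--Nishina formula \cite{bd64}. The direction of the gradient of $G_\La$ is also used in \cite{her23}, to prepare the integration by parts.}
\item[(ii)] On the line, $(r+ul)^2=m^2+2u\,r\cdot l$ is an affine parameter. If it is taken as the integration variable, a function of $p^2$ no longer depends on $l$, and angular derivatives do not act on it either.
\end{itemize}

Our conventions are as follows. The signature is $(+,-,-,-)$, and $|x|$ is the Euclidean norm in a fixed frame. Null vectors are scaled to $l=(1,\lb)$, $\lb\in S^2$, and $d^2l$ is the solid angle measure. The two-sheeted hyperboloid $\Sigma=\{r:r^2=m^2\}$, $m>0$, carries the measure $d\mu(r)=m\,d^3\mathbf{r}/|r^0|$. On $\Sigma$ one has
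\begin{equation}\label{rl}
 |r|\geq m\,,\qquad \frac{m^2}{2|r|}\leq|r\cdot l|\leq2|r|\,,\qquad
 \int|r|^{-4}d\mu(r)<\infty\,.
\end{equation}
Fourier transforms on spacetime and on $\mR$ are $\hat\chi(p)=\frac{1}{2\pi}\int e^{ip\cdot x}\chi(x)\,dx$ and $\ti{h}(\w)=\frac{1}{2\pi}\int e^{i\w s}h(s)\,ds$. The norm of $L^2(\mR)$ is written $\|\cdot\|_2$. Constants $C$ may depend on the fixed data, including the test function $f$ and the vector $\Phi$, but never on $g$, $\La$, $\w$, $l$ or $r$.

\section{Incoming free fields}\label{free}

The fields act in the tensor product of a fermionic and a bosonic Fock space. As in \cite{her23}, $\Fc^S$ denotes the subspace of vectors with finitely many excitations and smooth, rapidly decreasing wave functions.

\subsection{Dirac field}

The free field is
\[
 \psi^\inc(x)=(2\pi)^{-\frac32}\int_\Sigma e^{-ir\cdot x}c(r)\,d\mu(r)\,,\qquad
 c(r)=\sum_{\sigma=1,2}U_\sigma(r)b_\sigma(r)\,.
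\]
The Dirac spinors satisfy $(\fsl{r}-m)U_\sigma(r)=0$ and $|U_\sigma(r)|^2=|r^0|/m$. The operator $b_\sigma(r)$ annihilates an electron of momentum $r$ if $r^0>0$, and creates a positron of momentum $-r$ if $r^0<0$. We label a smeared spinor field $\int\bar\chi(x)\psi(x)\,dx$ by the Schwartz row spinor $f=\ov{\hat\chi}$ (Dirac conjugate), and write it as $\psi(f)$. Thus
\begin{equation}\label{psiin}
 \psi^\inc(f)=(2\pi)^{-\frac12}\int_\Sigma f(r)c(r)\,d\mu(r)\,.
\end{equation}

\subsection{Electromagnetic field}

A complex vector $v$ with $l\cdot v=0$, taken modulo $l$, is identified with $v-v^0l$, which is tangent to $S^2$ at $\lb$. The Cartesian components of this tangent vector are $-t_\alpha\cdot v$, where
\begin{equation}\label{tang}
 t_\alpha=(0,\mathbf{e}_\alpha-l^\alpha\lb)\,,\quad \alpha=1,2,3\,,\qquad
 \text{and we put}\quad |v|^2=\sum_\alpha|t_\alpha\cdot v|^2=-\ov{v}\cdot v\,.
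\end{equation}
Let $\Hc_\ir$ be the closure of the gradients of smooth functions in the space of square integrable tangent fields, $P_\ir$ the orthogonal projection onto it, and $\Cc$ the set of its smooth elements. Let $\Hc_\reg$ be the space of tangent fields depending also on $\w>0$, square integrable with respect to $\w\,d\w\,d^2l$. The bosonic Fock space is built on $\Hc_\ir\oplus\Hc_\reg$, with creation and annihilation operators $a^*$ and $a$.

The representation depends on a real Schwartz function $h(s,l)$ with $\ti{h}(0,l)=1$, and on a real, positive covariance operator $B$ in $\Hc_\ir$. We need only that\footnote{The standing assumption of \cite{her23} is that $B$ is injective and of trace class, with $B^{1/2}\Cc=\Cc$; this implies \eqref{B}. The asymptotic theorem there assumes in addition that $B^{1/2}\Fc^S=\Fc^S$, and that $B^{-1/2}$ is bounded relative to a power of the spherical Laplacian.}
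\begin{equation}\label{B}
 B\ \text{is bounded and injective}\,,\qquad \Cc\subset\Ran B^\frac12\,.
\end{equation}
The space $\Cc$ is closed in the Fr\'echet space of smooth tangent fields. The map $B^{-1/2}:\Cc\to\Hc_\ir$ has a closed graph, because $B^{1/2}$ is bounded. By the closed graph theorem it is continuous, so for some $M$
\begin{equation}\label{closed}
 \|B^{-\frac12}v\|\leq C\|v\|_{C^M(S^2)}\,,\qquad v\in\Cc\,.
\end{equation}

A \emph{profile} is a smooth vector function $v(\w,l)$, of Schwartz type in $\w\in\mR$, such that $l\cdot v=0$ and $v(0,\cdot)\in\Cc$; in \cite{her23} it is denoted $\ti{\dot V}$. Put
\begin{equation}\label{wRj}
\begin{gathered}
 w(\w,l)=\frac{i}{\w}\big[v(\w,l)-v(0,l)\ti{h}(\w,l)\big]\,,\qquad
 R(l)=-\int_\mR\ov{\ti{h}(\w,l)}\,w(\w,l)\,d\w\,,\\
 j_\pm=\tfrac12B^{-\frac12}v(0,\cdot)\pm iB^\frac12P_\ir R\,,
\end{gathered}
\end{equation}
and $w_\pm(\w,l)=w(\pm\w,l)$ for $\w>0$. The field with profile $v$ is
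\[
 A[v]=a^*(j_+,w_+)+a(\ov{j_-},\ov{w_-})\,.
\]
This is the representation of \cite{her23}, extended by linearity to complex test functions.

\subsection{Products of the two fields}

Let $v(\w,l,r)$ be a family of profiles with a row spinor index, and consider $T=\int A[v(\cdot,\cdot,r)]\,c(r)\,d\mu(r)$, defined by its action on wave functions. Then for $\Phi\in\Fc^S$
\begin{equation}\label{fock}
 \|T\Phi\|^2\leq C\int_\Sigma|r|\bigg\{\|j_+\|^2+\|j_-\|^2
 +\int_{\mR\times S^2}\frac{|\w|\,|w|^2}{(1+E)^{14}}\,d\w\,d^2l\bigg\}\,d\mu(r)\,,
\end{equation}
where $C$ does not depend on $v$, and $E=\max(r^0,0)+\max(-\w,0)$ is the energy of the annihilated particles.

This is the usual Fock space estimate (cf.\ \cite{rs75}, Section X.7). To prove it, identify $\Hc_\ir$ with $\ell^2$. Up to numerical factors and (anti)symmetrization, $T\Phi$ is a finite sum of functions $\int X(\xi,\eta)\Phi'(\eta,S)\,d\eta$. Here $\Phi'$ is a component of $\Phi$, and $\xi$, $\eta$, $S$ are the created, annihilated and remaining variables; any of these groups may be empty. By the Schwarz inequality in $\eta$, the $L^2$ norm of such a function is at most $\|X/\vartheta\|\,\|\vartheta\Phi'\|$, for any weight $\vartheta(\eta)>0$. Take $\vartheta=1$ for the kernels $X=j_\pm U_\sigma$, and $\vartheta=(1+E)^7$ for $X=w_\pm U_\sigma$. This gives \eqref{fock}, with the factor $|r|$ coming from $|U_\sigma|^2$.

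\section{First order Dirac field}\label{first}

\subsection{The kernel}

The almost radial gauge is specified by a real Schwartz function $\rho$ on spacetime. Of its properties we use only $\hat\rho(0)=1/2\pi$. Put $e_0=(2\pi)^{-3/2}e$, where $e$ is the electron charge, and
\[
 F(k,p)=\hat\rho(k)f(p+k)\,,
\]
which is a Schwartz function of $(k,p)\in\mR^8$. The first order field of \cite{her23} is (see the Appendix)
\begin{gather}
 \psi^{(1)}(f)=\int_\Sigma A[v_f(\cdot,\cdot,r)]\,c(r)\,d\mu(r)\,,\label{psi1}\\
 v_f(\w,l,r)=ie_0\bigg\{f(r-\w l)\,\frac{r-\frac12\w\fsl{l}\ga}{r\cdot l}
 +\pi\int_\mR\sgn(u)\,(\p_kF)(ul,r-\w l)\,du\bigg\}\,.\label{vf}
\end{gather}
For each $r$ this is a profile. It is smooth and of Schwartz type in $\w$. The identity $\pi\int\sgn(u)\,\p_uF(ul,p)\,du=-f(p)$ gives $l\cdot v_f=0$. Finally, $v_f(0,l,r)$ is the $l$-gradient of the smooth function, homogeneous of degree $0$,
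\[
 -i\pi e_0\int_\mR\sgn(u)\log|u\,r\cdot l|\;\p_uF(ul,r)\,du\,.
\]
Indeed, the derivative of the logarithm gives the first term of \eqref{vf} by the same identity, and $\p_l\p_uF=\p_u[u\,\p_kF]$ gives the second.

\subsection{Multiplication by a function of the mass}

By a \emph{multiplier} we mean a smooth function $g\in L^2(\mR)$ which is polynomially bounded together with each of its derivatives. Then $f_g(p)=g(p^2)f(p)$ is a Schwartz function. We compute the profile $v=v_{f_g}$; the symbol $F$ continues to refer to $f$.

Since $l\cdot v=0$, the components $t_\alpha\cdot v$ are equal to $n_\alpha\cdot v$, where
\begin{equation}\label{pol}
 n_\alpha=t_\alpha-\frac{t_\alpha\cdot r}{l\cdot r}\,l\,,\qquad
 n_\alpha\cdot l=n_\alpha\cdot r=0\,.
\end{equation}
Let $n$ be any of these three vectors. By \eqref{rl} its components are bounded by $C|r|^2$, and their angular derivatives by powers of $|r|$. The decisive observation is that
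\begin{equation}\label{key}
 n\cdot\p\,g(p^2)=2(n\cdot p)\,g'(p^2)=0\qquad\text{for all}\quad p\in r+\mR l\,.
\end{equation}
Contract \eqref{vf}, written for $f_g$, with $n$. The term $r/(r\cdot l)$ drops out, $g$ is not differentiated, and the integral is a convolution in $\w$:
\begin{equation}\label{conv}
 n\cdot v=ie_0\Big\{y(\w)-\w\,\phi_0(\w)\frac{\fsl{l}\,\fsl{n}}{2\,r\cdot l}\Big\}\,,\qquad
 y=\beta_1*\phi_0+\beta_0*\phi_1\,.
\end{equation}
Here the arguments $l,r$ are suppressed, and for $s=0,1$
\[
 \phi_s(\w)=g(m^2-2\w\,r\cdot l)\,[(n\cdot\p)^sf](r-\w l)\,,\qquad
 \beta_s(u)=\pi\sgn(u)\,[(n\cdot\p)^s\hat\rho\,](ul)\,.
\]

\begin{thm}\label{bound}
Let $B$ satisfy \eqref{B}. For each Schwartz function $f$ and each $\Phi\in\Fc^S$ there is a constant $C$ such that, for all multipliers $g$,
\[
 \|\psi^{(1)}(f_g)\Phi\|\leq C\|g\|_2\,.
\]
\end{thm}

\begin{proof}
We estimate $v(0,\cdot)$, then $w$, and insert the results in \eqref{fock}.

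(i) In the integral for $y(0)$ substitute $\tau=2u\,r\cdot l$:
\[
 y(0)=\pi\int_\mR\sgn(\tau)\,g(m^2+\tau)\,Q(\tau,l,r)\,d\tau\,,\qquad
 Q=\frac{n}{2\,r\cdot l}\cdot(\p_kF)\Big(\frac{\tau l}{2\,r\cdot l}\,,r\Big)\,.
\]
Only $Q$ depends on $l$. By \eqref{rl}, each angular derivative of $Q$ is a finite sum of derivatives of $F$ at $(k,r)$, $k=\tau l/(2\,r\cdot l)$, with coefficients polynomially bounded in $\tau$ and $r$. As $F$ is a Schwartz function and $|\tau|\leq4|r||k|$, it follows that $\|Q(\tau,\cdot,r)\|_{C^M}\leq C(1+|\tau|)^{-1}|r|^{-7}$. The Schwarz inequality in $\tau$ gives
\begin{equation}\label{zero}
 \|v(0,\cdot,r)\|_{C^M}+\sup_l|y(0)|\leq C|r|^{-7}\|g\|_2\,.
\end{equation}

(ii) For functions of $\w$ put $\|\phi\|_{(r)}=\|(1+|r^0-\w|)^7\phi\|_2$. The time component of $r-\w l$ is $r^0-\w$, so the decay of $f$ absorbs this weight. Also $\int|g(m^2-2\w\,r\cdot l)|^2d\w=\|g\|_2^2/(2|r\cdot l|)$. Hence
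\[
 \|\phi_s\|_{(r)}\leq C|r|^{2s+\frac12}\|g\|_2\,.
\]
Both $\beta_s$ and its distributional derivative are measures $\nu$ with $\int(1+|u|)^7d|\nu|(u)\leq C|r|^{2s}$; the jump at $u=0$ contributes a point mass. Translation by $u$ increases $\|\cdot\|_{(r)}$ at most by the factor $(1+|u|)^7$. Therefore, by Minkowski's inequality,
\[
 \|y\|_{(r)}+\|\p_\w y\|_{(r)}\leq C|r|^\frac52\|g\|_2\,.
\]
The function $z=y-y(0)\ti{h}$ obeys the same bound, by \eqref{zero} and because $\|\ti{h}\|_{(r)}+\|\p_\w\ti{h}\|_{(r)}\leq C|r|^7$. As $z(0)=0$, Hardy's inequality (\cite{hlp52}, Theorem 327) gives $\int_{-1}^1|z/\w|^2d\w\leq4\int_{-1}^1|\p_\w z|^2d\w$. On $[-1,1]$ the weight varies at most by the factor $3^7$, and elsewhere $|z/\w|\leq|z|$. Thus $z/\w$ obeys that bound too. By \eqref{wRj} and \eqref{conv},
\begin{equation}\label{wb}
 n\cdot w=e_0\Big\{\phi_0\frac{\fsl{l}\,\fsl{n}}{2\,r\cdot l}-\frac{z}{\w}\Big\}\,,
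 \qquad\text{so}\qquad \|w\|_{(r)}\leq C|r|^4\|g\|_2\,.
\end{equation}

(iii) Since $1+|r^0|\leq(1+|\w|)(1+|r^0-\w|)$, we have
\[
 |R|\leq\|(1+|r^0-\w|)^{-7}\,\ti{h}\|_2\,\|w\|_{(r)}\leq C|r|^{-3}\|g\|_2\,.
\]
With \eqref{closed} and \eqref{zero} this gives $\|j_\pm\|\leq C|r|^{-3}\|g\|_2$. Next, the identity $|r^0|+|\w|=2E-(r^0-\w)$ implies $1+|r^0|+|\w|\leq2(1+E)(1+|r^0-\w|)$, and therefore
\[
 |\w|(1+E)^{-14}\leq C|r|^{-13}(1+|r^0-\w|)^{14}\,.
\]
By \eqref{wb}, the inner integral in \eqref{fock} is then at most $C|r|^{-5}\|g\|_2^2$. Altogether,
\[
 \|\psi^{(1)}(f_g)\Phi\|^2\leq C\|g\|_2^2\int_\Sigma|r|^{-4}d\mu(r)\,.\qedhere
\]
\end{proof}

The proof also shows that the integrals defining $\psi^{(1)}(f_g)\Phi$ give a vector of the Hilbert space. Every Schwartz function has the form $f_g$ with $g(\tau)=(\tau+i)^{-1}$, so no separate existence argument is needed.

\section{IN-asymptotics of the Dirac field}\label{asd}

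Let $f$ be a Schwartz function supported in $p^2\geq\delta^2$ for some $\delta>0$; we may assume $\delta<m$. Fix $\bar m\in\mR$ and $d\in C_0^\infty((0,\infty))$ with $\int d(s)\,ds=1$. In \cite{her23} the test function is translated to the points of the past hyperboloid of radius $\la$ and integrated over them, with $\rho$ kept fixed. The decay and the oscillation appropriate to the mass $\bar m$ are compensated, and $\la$ is averaged on the scale $\La$.\footnote{Asymptotic fields defined by averaging over hyperboloids, and their relation to energy-momentum transfer, go back to \cite{her14}.} By definition, the averaged field is $\psi(G_\La f)$, where for $\kappa=\sqrt{p^2}$ and $\pm=\sgn p^0$
\begin{equation}\label{G}
 G_\La(p)=\sqrt{2\pi}\int(\la|\bar m|)^\frac32e^{\mp i(\la\bar m+\frac34\pi)}\,
 \frac{Y_1(\la\kappa)\mp iJ_1(\la\kappa)}{2\la\kappa}\;
 d\Big(\frac{\la}{\La}\Big)\frac{d\la}{\La}\,,
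\end{equation}
and $J_1$, $Y_1$ are the Bessel functions.\footnote{This is $\langle\chi,\psi\rangle[\bar m,d,\La]$ of \cite{her23}, normalized as in the proof given there, that is by the substitution $f\to G_\La f$. The displayed definition in that reference omits the Plancherel factor $(2\pi)^{-2}$.} On each half-line $x\geq x_0>0$ all their derivatives are bounded, and (\cite{dlmf}, Sections 10.6 and 10.17)
\[
 \frac{Y_1(x)\mp iJ_1(x)}{2x}=(2\pi)^{-\frac12}x^{-\frac32}
 \big[e^{\pm i(x+\frac34\pi)}+O(x^{-1})\big]\,.
\]
Consequently, uniformly for $\kappa\geq\delta/2$ and $\La\geq1$,
\begin{equation}\label{Gas}
 G_\La(p)=\Big(\frac{|\bar m|}{\kappa}\Big)^\frac32
 \Big[2\pi\ti{d}\big(\pm\La(\kappa-\bar m)\big)+O\Big(\frac{1}{\La\kappa}\Big)\Big]\,.
\end{equation}

\begin{thm}\label{asym}
Let $B$ satisfy \eqref{B}, and let $f$ and $d$ be as above. For each $\Phi\in\Fc^S$ and all $\La\geq1$,
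\begin{align}
 \|\psi^\inc(G_\La f)\Phi-\psi^\inc(f)\Phi\|&\leq C\La^{-1}&&\text{if}\ \ \bar m=m\,,\label{a1}\\
 \|\psi^\inc(G_\La f)\Phi\|&\leq C\La^{-1}&&\text{if}\ \ \bar m\neq m\,,\label{a2}\\
 \|\psi^{(1)}(G_\La f)\Phi\|&\leq C\La^{-\frac12}&&\text{for each}\ \ \bar m\in\mR\,,\label{a3}
\end{align}
with $C$ independent of $\La$. In particular, the three strong limits of Theorem 3 in \cite{her23} hold.
\end{thm}

\begin{proof}
The parts of $f$ in $p^0>0$ and in $p^0<0$ are Schwartz functions, so we may treat them separately and fix the sign in \eqref{G}. Multiply $G_\La$ by a fixed smooth function of $\kappa$, equal to $0$ for $\kappa\leq\delta/2$ and to $1$ for $\kappa\geq\delta$. Call the result $g_\La(\kappa^2)$, and extend $g_\La$ by zero to the negative axis. It is smooth, with polynomially bounded derivatives, and $G_\La f=f_{g_\La}$.

By \eqref{psiin}, $\psi^\inc(f_{g_\La})=g_\La(m^2)\,\psi^\inc(f)$. As $2\pi\ti{d}(0)=1$ and $\ti{d}$ decreases rapidly, \eqref{Gas} gives \eqref{a1} and \eqref{a2}. It also gives
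\[
 \|g_\La\|_2^2\leq C\int_{\delta/2}^\infty
 \Big[\big|\ti{d}\big(\pm\La(\kappa-\bar m)\big)\big|^2+\frac{1}{\La^2\kappa^2}\Big]
 \frac{d\kappa}{\kappa^2}\leq\frac{C}{\La}\,,
\]
so \eqref{a3} follows from Theorem \ref{bound}.
\end{proof}

\section{Conclusions and discussion}\label{diss}

The two terms of the Dirac field respond differently to a multiplier $g(p^2)$. The free field depends on the single value $g(m^2)$, while the correction is continuous in the $L^2$ norm of $g$. Any family of multipliers which tends to $1$ at $m^2$ and to $0$ in $L^2$ therefore separates them. Averaging over distant hyperboloids is one way to produce such a family.

The proof also shows what the gauge does. Its contribution to \eqref{vf} makes the profile orthogonal to $l$, which allows the choice \eqref{pol} and so removes the soft photon factor $r/(r\cdot l)$. What remains at $\w=0$ is an integral of $g$ against a square integrable function. If one instead projected the first term of \eqref{vf} onto the vectors $t_\alpha$, as in the Coulomb gauge, the components at $\w=0$ would be $ie_0\,g(m^2)f(r)\,(t_\alpha\cdot r)/(r\cdot l)$. These admit no bound by $\|g\|_2$.

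We have not discussed the invariance of $\Fc^S$ under $\psi^{(1)}$, which the asymptotic theorem does not need, nor the results of \cite{her23} on the electromagnetic field. Like the original theorem, ours concerns the first order only.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Evaluation of the profile}

For completeness we repeat the calculation of \cite{her23} leading to \eqref{vf}. For a vector test field $K$ put $W(\w,l)=\hat K(\w l)$. The almost radial potential of \cite{her22} is defined by $A^\inc(K)=A[v]$, where
\begin{equation}\label{arg}
\begin{aligned}
 v(\w,l)=-i\w W(\w,l)+i\pi\int_\mR\sgn(u)\Big\{&\hat\rho(ul)\,\p_l\big[l\cdot W(\w-u,l)\big]\\
 &-(\p\hat\rho)(ul)\,(\w-u)\,l\cdot W(\w-u,l)\Big\}\,du\,.
\end{aligned}
\end{equation}
The derivative $\p_l$ is determined up to a multiple of $l$, which does not affect $A[v]$. The first iteration of the Dirac equation is
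\begin{gather*}
 \psi^{(1)}(x)=-e\int S^\ret(x-y)\ga^bA^\inc_b(y)\psi^\inc(y)\,dy\,,\\
 S^\ret(x)=(2\pi)^{-4}\int\frac{(\fsl{p}+m)e^{-ip\cdot x}}{m^2-p^2-i0\sgn p^0}\,dp\,.
\end{gather*}
After smearing with $\bar\chi$, the coefficient of $c(r)$ is $A^\inc(K)$, with
\[
 \hat K(k)=-e_0\,f(r-k)\,\frac{(\fsl{r}-\fsl{k}+m)\ga}{2\,r\cdot k-k^2-i0\sgn(r^0-k^0)}\,.
\]
Since $(\fsl{r}+m)\ga\,c(r)=2r\,c(r)$, we may replace the numerator by $2r-\fsl{k}\ga$. For $k=\w l$ the denominator vanishes only at $\w=0$, and $\sgn r^0=\sgn(r\cdot l)$. Hence
\[
 W=-e_0\,f(r-\w l)\,\frac{r-\frac12\w\fsl{l}\ga}{(\w-i0)\,r\cdot l}\,,\qquad
 l\cdot W=-e_0\,\frac{f(r-\w l)}{\w-i0}\,.
\]
Thus $-\w\,l\cdot W=e_0f(r-\w l)$ and $\p_l[l\cdot W]=e_0(\p f)(r-\w l)$. Substitution in \eqref{arg} gives \eqref{vf}.

\end{document}
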